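\documentclass[leqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\nonloc}{\mathrm{nonloc}}
\DeclareMathOperator{\dv}{div}

\title[A Short Existence Proof for Phase-field Models of Tumor Invasion]
{A Short Existence Proof for Local and Nonlocal Phase-field Models of Tumor Invasion due to ECM Degradation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the existence theorem of Fritz, Lima, Nikoli\'c, Oden, and Wohlmuth for phase-field models of tumor growth with ECM degradation and local or nonlocal haptotaxis. The equations are decoupled by stepping in time, and a single elliptic lemma solves and estimates the tumor, nutrient, and enzyme equations. The proof uses no Galerkin basis, no topological fixed-point theorem, and no free energy. It covers every adhesion operator allowed in the original statement and shows how the constant in the energy estimate depends on the initial ECM density.
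\end{abstract}

\maketitle

\section{Introduction}
A tumor invades the surrounding tissue by secreting matrix-degrading enzymes (MDEs), which break down the extracellular matrix (ECM). Its cells then move in response to the matrix that remains, an effect known as haptotaxis. Reaction-diffusion descriptions of this process are analyzed in, e.g., \cite{CLSW,SSW}.

Fritz, Lima, Nikoli\'c, Oden, and Wohlmuth \cite{FLNOW} coupled these mechanisms to a Cahn--Hilliard equation and proved the existence of weak solutions for both gradient-based and adhesion-based haptotaxis. Their proof follows the Galerkin and free-energy approach of Garcke and Lam \cite{GL}. The Galerkin method is also used for the vascular extension in \cite{FJKOW}; see \cite{F} for a survey.

In this note, we reprove the theorem of \cite{FLNOW} by a shorter argument. The potential in that theorem has a Lipschitz derivative, so the chemical potential is a multiple of $(1-\Delta)\phi_T$ plus a Lipschitz function of the unknowns. If we test with $(1-\Delta)\phi_T$ rather than with the chemical potential, the tumor equation behaves like a heat equation with $H^1$ in the place of $L^2$. The equations can then be solved and estimated one after another, and their coupling is handled by one Gronwall step.

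Section~\ref{sec:model} recalls the model. Section~\ref{sec:notation} contains the assumptions and two auxiliary lemmas, and Section~\ref{sec:analysis} states and proves the theorem. We close with comments in Section~\ref{sec:end}. The Appendix supplies the uniform convergence needed for general adhesion operators.

\section{Models of Tumor Growth and ECM Degradation}\label{sec:model}
The unknowns on $Q=\Omega\times(0,T)$ are the tumor fraction $\phi_T$, its chemical potential $\mu$, the necrotic fraction $\phi_N$, the nutrient $\phi_\sigma$, the MDE concentration $\phi_M$, and the ECM density $\theta$. The system analyzed in \cite{FLNOW} is
\begin{subequations}\label{sys}
\begin{align}
\partial_t\phi_T&=\dv\big(m_T(\phi_T,\phi_N)\nabla\mu-g(\phi_T,\phi_N)G\theta\big)+\phi_\sigma f_1(\phi_T,\phi_N)-\lambda_T^{\rm apo}\phi_T-\lambda_N^{\rm dec}\phi_N,\label{sys:T}\\
\mu&=\Psi'(\phi_T)-\eps_T^2\Delta\phi_T-\chi_C\phi_\sigma+\delta_T\phi_T,\label{sys:mu}\\
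\partial_t\phi_N&=\mathscr S(\sigma_{VN}-\phi_\sigma)f_2(\phi_T,\phi_N)-\lambda_N^{\rm deg}\phi_N,\label{sys:N}\\
\partial_t\phi_\sigma&=\dv\big(D_\sigma(\phi_\sigma)(\delta_\sigma^{-1}\nabla\phi_\sigma-\chi_C\nabla\phi_T)\big)-(\phi_T-\phi_N)f_3(\phi_\sigma),\label{sys:s}\\
\partial_t\phi_M&=\dv\big(D_M(\phi_M)\nabla\phi_M\big)+\theta f_4(\phi_T,\phi_N,\phi_\sigma,\phi_M)-\lambda_M^{\rm pro}\phi_M,\label{sys:M}\\
\theta(x,t)&=\theta_0(x)\exp\Big\{-\int_0^tf_5(\phi_M(x,s))\dd s\Big\},\label{sys:theta}
\end{align}
\end{subequations}
with no-flux boundary conditions. The sign in front of $f_3$ is that of the weak formulation in \cite{FLNOW} and plays no role. The index $\alpha\in\{\loc,\nonloc\}$ distinguishes the two types of haptotaxis. The model cases are $G\theta=\nabla\theta$ for $\alpha=\loc$ and $G\theta=k*\theta$, with an integrable kernel $k$, for $\alpha=\nonloc$.

\section{Notation and auxiliary results}\label{sec:notation}
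We write $V=H^1(\Omega)$ and regard $V\subset L^2\subset V'$. Norms in space are denoted by $|\cdot|_X$, the norm of $L^p(0,T;X)$ by $\|\cdot\|_{L^pX}$, and the $L^2$ scalar product by $(\cdot,\cdot)$. For $j\in[L^2]^d$, we define $\dv j\in V'$ by $\langle\dv j,v\rangle=-(j,\nabla v)$, which encodes the boundary conditions. Then $\Delta=\dv\nabla$, and
\[
B=1-\Delta:V\to V',\qquad\langle Bu,v\rangle=(u,v)_V,
\]
is the Riesz isomorphism.

Let $h=T/n$ and $t_k=kh$. A \emph{step function} $u$ is constant on each interval $(t_{k-1},t_k]$, $0\le k\le n$, and its value on $(-h,0]$ is called its initial value. We set
\[
\check u(t)=u(t-h),\qquad\partial_hu=(u-\check u)/h .
\]
Positive constants $c,C$ may depend on $\Omega$, $T$, and the coefficients of \eqref{sys}. They never depend on $h$, and outside the Appendix they do not depend on the initial data.

\subsection{Helpful inequalities}
If $f:\R^m\to\R$ has Lipschitz constant $L_f$ and $u\in V^m$, then $f(u)\in V$ and
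\begin{equation}\label{lip}
|\nabla f(u)|_{L^2}\le L_f|\nabla u|_{L^2},\qquad|f(u)|_V\le C(1+|u|_V).
\end{equation}
This follows by mollifying $f$.

We also use the nonlinear Lax--Milgram lemma \cite{Z}: a Lipschitz continuous, strongly monotone map $N:V\to V'$ is bijective. Indeed, $w\mapsto w-\eta B^{-1}(Nw-F)$ is a contraction for small $\eta>0$.

\begin{lemma}[One time step]\label{lem:step}
Let $\lambda>0$ and $0<a_0\le a_1$, and consider either of the settings
\begin{itemize}
\item[(i)] $H=L^2$ and $w=A(u)$, where $A\in C^1(\R)$, $A(0)=0$, and $a_0\le A'\le a_1$;
\item[(ii)] $H=V$ and $w=Bu$.
\end{itemize}
Given $\check u\in H$, $F\in V'$, and $a\in L^\infty$ with $a_0\le a\le a_1$, there is a unique $u\in V$ such that $w\in V$ and
\begin{equation}\label{step}
\partial_hu+\lambda u-\dv(a\nabla w)=F .
\end{equation}
With constants depending only on $\lambda,a_0,a_1$, it satisfies
\begin{equation}\label{stepest}
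\partial_h|u|_H^2+c\big(|u|_V^2+|w|_V^2+|\partial_hu|_{V'}^2\big)\le C|F|_{V'}^2 .
\end{equation}
\end{lemma}

\begin{proof}
In setting (ii), we have $(z,w)=(z,u)_V$ for all $z\in V$. The choice $z=u$ gives $(u,w)=|u|_V^2$. The choice $z=w$ gives $|w|_{L^2}^2\le\frac12|u|_V^2+\frac12|w|_V^2$, that is,
\begin{equation}\label{coercive}
|w|_V^2\le|u|_V^2+2|\nabla w|_{L^2}^2 .
\end{equation}

Take $w$ as the unknown, so that $u=A^{-1}(w)$ or $u=B^{-1}w$. The map $w\mapsto(\lambda+h^{-1})u-\dv(a\nabla w)$ from $V$ to $V'$ is Lipschitz. It is strongly monotone, by $(A^{-1})'\ge1/a_1$ in (i) and by linearity and \eqref{coercive} in (ii). Hence \eqref{step} has a unique solution.

Test \eqref{step} with $v=u$ in (i) and with $v=w$ in (ii). In both settings,
\[
(\partial_hu,v)=(\partial_hu,u)_H\ge\tfrac12\partial_h|u|_H^2,\qquad
\lambda(u,v)+(a\nabla w,\nabla v)\ge c\big(|u|_V^2+|w|_V^2\big),
\]
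where the second inequality uses $\nabla w=A'(u)\nabla u$ in (i) and \eqref{coercive} in (ii). Young's inequality absorbs $\langle F,v\rangle$, and the bound for $\partial_hu$ is read off from \eqref{step}.
\end{proof}

\subsection{Embedding results}
The following is an elementary case of the discrete Aubin--Lions lemma; cf.~\cite{DJ}.

\begin{lemma}[Compactness]\label{lem:comp}
Let $u^h$ be step functions with a common initial value $u_0\in L^2$. Suppose that $u^h$ is bounded in $L^\infty(0,T;L^2)\cap L^2(0,T;V)$ and $\partial_hu^h$ is bounded in $L^2(0,T;V')$. Then there is $u\in H^1(0,T;V')$ with $u(0)=u_0$ such that, along a subsequence $h\to0$,
\[
u^h,\check u^h\to u\ \text{ in }L^2(Q),\qquad u^h\rightharpoonup u\ \text{ in }L^2(0,T;V),\qquad\partial_hu^h\rightharpoonup\partial_tu\ \text{ in }L^2(0,T;V').
\]
\end{lemma}

\begin{proof}
The piecewise affine interpolants $\hat u^h(t)=u_0+\int_0^t\partial_hu^h$ are bounded in $C([0,T];L^2)$ and in $H^1(0,T;V')$. Since $L^2$ embeds compactly in $V'$, the Arzel\`a--Ascoli theorem yields a subsequence with $\hat u^h\to u$ in $C([0,T];V')$ and weakly in $H^1(0,T;V')$. In particular, $u(0)=u_0$.

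Because $|u^h-\hat u^h|_{V'}\le h|\partial_hu^h|_{V'}$, we have $u^h\to u$ in $L^2(0,T;V')$, and hence weakly in $L^2(0,T;V)$. The inequality $|z|_{L^2}^2\le|z|_V|z|_{V'}$ then gives convergence in $L^2(Q)$. This carries over to $\check u^h$ by the continuity of translations.
\end{proof}

\subsection{General assumptions}
We assume the following.
\begin{itemize}
\item[\textbf{(A1)}] $\Omega\subset\R^d$, $d\in\{2,3\}$, is a bounded Lipschitz domain, and $T>0$.
\item[\textbf{(A2)}] $m_T$ is continuous, and $0<m_0\le m_T\le m_\infty$.
\item[\textbf{(A3)}] $D_\sigma$ and $D_M$ are continuous, and $0<D_0\le D_\sigma,D_M\le D_\infty$.
\item[\textbf{(A4)}] $\eps_T,\delta_\sigma,\lambda_M^{\rm pro}>0$, and the remaining parameters are real numbers.
\item[\textbf{(A5)}] $\Psi\in C^1(\R)$, and $\Psi'$ is globally Lipschitz.
\item[\textbf{(A6)}] $g$ is bounded and continuous, and $G:X_\alpha\to[L^2]^d$ is bounded and linear. Here $X_\nonloc=L^2$, and $X_\loc=H^1\cap L^\infty$ carries the sum of the two norms.
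\item[\textbf{(A7)}] $f_1,\dots,f_5$ are continuous, $|f_i|\le f_\infty$, and $f_5\ge0$. The function $f_2$ is Lipschitz, and so is $f_5$ if $\alpha=\loc$. The sigmoid $\mathscr S$ is bounded and Lipschitz.
\end{itemize}
These are the hypotheses of \cite{FLNOW}, except that we do not need $\Psi$ to be non-negative or coercive, $f_2$ to be piecewise $C^1$, or the remaining parameters to have a sign.

\subsection{Comparison to other existence proofs}
The proof in \cite{FLNOW} solves a Galerkin system by means of a Peano theorem for integro-differential equations, which is derived there from Schauder's theorem, and then continues the solution in time. Its main estimate is a weighted sum of the free energy and the nutrient energy. That estimate needs a separate bound for the mean of $\mu$, and it is completed by a chain rule for piecewise $C^1$ functions of Sobolev maps. Here, Lemma~\ref{lem:step} and \eqref{lip} take the place of these steps.

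The individual tools we use are classical. Discretization in time goes back to Rothe \cite{R}, and the explicit treatment of a Lipschitz $\Psi'$ is common in numerical analysis \cite{SY}. The Kirchhoff transformation is a standard device for quasilinear diffusion; see, e.g., \cite{AL}. For other Cahn--Hilliard tumor models, existence has been obtained from discrete schemes by Garcke and Trautwein \cite{GT}, whose coupled scheme rests on a discrete free energy and a step-size restriction, and by Cavalleri \cite{Ca}. Huang et al.~\cite{HQWY} construct decoupled, bound-preserving numerical schemes for a simplified version of \eqref{sys}. Our contribution is the reduction of the full system to Lemma~\ref{lem:step}.

\section{Analysis of the local and nonlocal model}\label{sec:analysis}
We use the notion of solution from \cite{FLNOW}.

\begin{definition}[Weak solution]\label{def}
A weak solution is a tuple $(\phi_T,\mu,\phi_N,\phi_\sigma,\phi_M,\theta)$ with
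\begin{gather*}
\phi_T\in L^\infty(0,T;V)\cap H^1(0,T;V'),\quad\mu\in L^2(0,T;V),\quad\phi_N\in L^\infty(0,T;V)\cap H^1(0,T;L^2),\\
\phi_\sigma,\phi_M\in L^\infty(0,T;L^2)\cap L^2(0,T;V)\cap H^1(0,T;V'),\\
\theta\in W^{1,\infty}(0,T;L^2)\ \text{ if }\alpha=\nonloc,\qquad\theta\in W^{1,\infty}(0,T;L^\infty)\cap H^1(0,T;V)\ \text{ if }\alpha=\loc,
\end{gather*}
such that \eqref{sys:T}, \eqref{sys:mu}, \eqref{sys:s}, \eqref{sys:M} hold in $V'$ for a.e.\ $t$, equations \eqref{sys:N}, \eqref{sys:theta} hold a.e.\ in $Q$, and $\phi_\beta(0)=\phi_{\beta,0}$ for $\beta\in\{T,N,\sigma,M\}$.
\end{definition}

\subsection{Existence of solutions}
\begin{theorem}[Existence of weak solutions; {\cite[Theorem 1]{FLNOW}}]\label{thm}
Let $\alpha\in\{\loc,\nonloc\}$ and assume \textup{(A1)--(A7)}. For all $\phi_{T,0},\phi_{N,0}\in V$, $\phi_{\sigma,0},\phi_{M,0}\in L^2$, and $\theta_0\in X_\alpha$, there is a weak solution of \eqref{sys} such that
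\begin{multline}\label{energy}
\|\phi_T\|_{L^\infty V}^2+\|\mu\|_{L^2V}^2+\|\phi_N\|_{L^\infty V}^2+\|\phi_\sigma\|_{L^\infty L^2}^2+\|\phi_\sigma\|_{L^2V}^2\\
+\|\phi_M\|_{L^\infty L^2}^2+\|\phi_M\|_{L^2V}^2+\|\theta\|_{L^\infty X_\alpha}^2\le C\kappa_\alpha(1+\IC).
\end{multline}
Here $\kappa_\nonloc=1$, $\kappa_\loc=1+|\theta_0|_{L^\infty}^2$, and
\[
\IC=|\phi_{T,0}|_V^2+|\phi_{N,0}|_V^2+|\phi_{\sigma,0}|_{L^2}^2+|\phi_{M,0}|_{L^2}^2+|\theta_0|_{X_\alpha}^2 .
\]
\end{theorem}

\begin{remark}\label{rem}
In \cite{FLNOW}, the constant $C\kappa_\alpha$ is written as $C(T)$. The factor $|\theta_0|_{L^\infty}^2$ appears there in the bound for $\nabla\theta$ and is then absorbed into the constant.

In the local case, no constant independent of the data is possible. Take $\Omega=(0,\pi)^d$, $D_M=1$, $f_4=0$, and $f_5(s)=\max(0,\min(1,s))$. Let $\theta_0=R$ and $\phi_{M,0}=R\cos x_1$, and let the other data vanish. Every weak solution has $\phi_M=Re^{-\nu t}\cos x_1$ with $\nu=1+\lambda_M^{\rm pro}$. For large $R$, the function $\theta(T)$ therefore passes from $Re^{-T}$ to $R$ across the strip $0\le\cos x_1\le e^{\nu T}/R$, whose width is $O(1/R)$. The Cauchy--Schwarz inequality gives $|\nabla\theta(T)|_{L^2}^2\ge cR^3$, whereas $\IC=O(R^2)$.
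\end{remark}

\subsection{Approximations in time}
Define $A(s)=\int_0^sD_M$ and
\begin{align*}
r(\phi_T,\phi_\sigma)&=\Psi'(\phi_T)+(\delta_T-\eps_T^2)\phi_T-\chi_C\phi_\sigma,\\
q(\phi_T,\phi_N,\phi_\sigma)&=\mathscr S(\sigma_{VN}-\phi_\sigma)f_2(\phi_T,\phi_N)-\lambda_N^{\rm deg}\phi_N .
\end{align*}
Both $r$ and $q$ are globally Lipschitz, and \eqref{sys:mu} reads $\mu=\eps_T^2B\phi_T+r(\phi_T,\phi_\sigma)$.

A check on a coefficient means that it is evaluated at the previous time step, e.g., $\check m_T=m_T(\check\phi_T,\check\phi_N)$. We look for step functions that have the given initial values and satisfy
\begin{subequations}\label{sch}
\begin{align}
&\partial_h\phi_M+\lambda_M^{\rm pro}\phi_M-\Delta A(\phi_M)=F_M,\label{sch:M}\\
&\theta(t_k)=\theta_0\exp\Big\{-\int_0^{t_k}f_5(\phi_M)\dd s\Big\},\label{sch:theta}\\
&\partial_h\phi_\sigma+\phi_\sigma-\dv(\delta_\sigma^{-1}\check D_\sigma\nabla\phi_\sigma)=F_\sigma,\label{sch:s}\\
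&\partial_h\phi_N=F_N,\label{sch:N}\\
&\partial_h\phi_T+\phi_T-\dv(\eps_T^2\check m_T\nabla w)=F_T,\qquad w=B\phi_T.\label{sch:T}
\end{align}
\end{subequations}
With $\rho=r(\check\phi_T,\phi_\sigma)$, we set $\mu=\eps_T^2w+\rho$ and
\begin{align*}
F_M&=\check\theta\check f_4,\\
F_\sigma&=\check\phi_\sigma-\chi_C\dv(\check D_\sigma\nabla\check\phi_T)-(\check\phi_T-\check\phi_N)\check f_3,\\
F_N&=q(\check\phi_T,\check\phi_N,\phi_\sigma),\\
F_T&=\check\phi_T+\dv(\check m_T\nabla\rho-\check g\,G\check\theta)+\phi_\sigma\check f_1-\lambda_T^{\rm apo}\check\phi_T-\lambda_N^{\rm dec}\check\phi_N .
\end{align*}
The terms $\phi_\sigma-\check\phi_\sigma$ and $\phi_T-\check\phi_T$ have been inserted to obtain the form \eqref{step}. They disappear in the limit.

On each time interval, we solve \eqref{sch} from top to bottom, so that every right-hand side is already known when it is needed. Lemma~\ref{lem:step}(i) solves \eqref{sch:M} and, with $A$ replaced by the identity, \eqref{sch:s}. Equations \eqref{sch:theta} and \eqref{sch:N} are explicit, and \eqref{lip} shows that $\theta\in X_\alpha$ and $\phi_N,\rho\in V$. Hence $F_T\in V'$, and Lemma~\ref{lem:step}(ii) solves \eqref{sch:T}. The approximations thus exist on all of $(0,T]$ for every $h$.

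\subsection{Energy estimates}
Let $I=\kappa_\alpha(1+\IC)$, and let $t$ denote a grid point. We integrate \eqref{stepest} over $(0,t)$ for each of the three diffusion equations.

\medskip
\noindent\textbf{Estimates for $\phi_M$ and $\theta$.}
Since $f_5\ge0$, we have $|\theta|\le|\theta_0|$ pointwise, and so $|F_M|_{L^2}\le f_\infty|\theta_0|_{L^2}$. Therefore,
\begin{equation}\label{est:M}
|\phi_M(t)|_{L^2}^2+\int_0^t\big(|\phi_M|_V^2+|\partial_h\phi_M|_{V'}^2\big)\dd s\le C\,\IC .
\end{equation}
If $\alpha=\loc$, differentiating \eqref{sch:theta} in space and using \eqref{lip} gives
\begin{equation}\label{est:theta}
|\nabla\theta(t)|_{L^2}\le|\nabla\theta_0|_{L^2}+C|\theta_0|_{L^\infty}\|\nabla\phi_M\|_{L^2L^2}.
\end{equation}
In both cases, it follows that $|\theta(t)|_{X_\alpha}^2\le CI$.

\medskip
\noindent\textbf{Estimates for $\phi_\sigma$, $\phi_N$, and $\phi_T$.}
Put
\[
y=|\phi_T|_V^2+|\phi_N|_V^2+|\phi_\sigma|_{L^2}^2,\qquad Y(t)=I+\int_0^t\check y\dd s .
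\]
Since $|F_\sigma|_{V'}^2\le C\check y$, we obtain
\begin{equation}\label{est:s}
|\phi_\sigma(t)|_{L^2}^2+\int_0^t\big(|\phi_\sigma|_V^2+|\partial_h\phi_\sigma|_{V'}^2\big)\dd s\le CY(t).
\end{equation}
By \eqref{lip}, the bound for $\theta$, and \eqref{est:s},
\begin{equation}\label{est:F}
\int_0^t\big(|\rho|_V^2+|F_N|_V^2+|F_T|_{V'}^2\big)\dd s\le C\int_0^t\big(1+\check y+|\phi_\sigma|_V^2+|\check\theta|_{X_\alpha}^2\big)\dd s\le CY(t).
\end{equation}
Now $\phi_N(t)=\phi_{N,0}+\int_0^tF_N\dd s$ and \eqref{stepest} for $\phi_T$ yield
\begin{equation}\label{est:T}
|\phi_N(t)|_V^2+|\phi_T(t)|_V^2+\int_0^t\big(|w|_V^2+|\partial_h\phi_T|_{V'}^2\big)\dd s\le CY(t).
\end{equation}

\medskip
\noindent\textbf{Final energy estimate.}
By \eqref{est:s} and \eqref{est:T}, we have $y(t_k)\le CY(t_k)$. Hence
\[
Y(t_{k+1})=Y(t_k)+hy(t_k)\le(1+Ch)Y(t_k),\qquad\text{and so}\qquad Y(T)\le e^{CT}I .
\]
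Thus the approximations satisfy \eqref{energy}, and $\partial_h\phi_\beta$ is bounded in $L^2(0,T;V')$ for $\beta\in\{T,N,\sigma,M\}$.

\subsection{Passing to the limit}\label{sec:limit}
From now on, the approximations carry the superscript $h$. By Lemma~\ref{lem:comp}, we may choose a subsequence and limits $\phi_\beta$ with $\phi_\beta(0)=\phi_{\beta,0}$ such that
\begin{gather*}
\phi_\beta^h,\check\phi_\beta^h\to\phi_\beta\ \text{ in }L^2(Q)\text{ and a.e.},\qquad\partial_h\phi_\beta^h\rightharpoonup\partial_t\phi_\beta\ \text{ in }L^2(0,T;V'),\\
\phi_\beta^h\rightharpoonup\phi_\beta,\quad\check\phi_T^h\rightharpoonup\phi_T,\quad\mu^h\rightharpoonup\mu\quad\text{in }L^2(0,T;V).
\end{gather*}
Define $\theta$ by \eqref{sys:theta}. The bounds $|\theta|\le|\theta_0|$ and \eqref{est:theta} hold for this function as well. Together with weak lower semicontinuity, they give \eqref{energy}.

We first treat the adhesion flux. Since $e^{-s}$ is $1$-Lipschitz for $s\ge0$,
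\begin{equation}\label{thetaconv}
|\check\theta^h(t)-\theta(t)|\le|\theta_0|\Big(hf_\infty+\int_0^T|f_5(\phi_M^h)-f_5(\phi_M)|\dd s\Big)\quad\text{a.e. in }\Omega .
\end{equation}
By dominated convergence, $\check\theta^h(t)\to\theta(t)$ in $L^2$, uniformly in $t$. We claim that
\begin{equation}\label{Gconv}
G\check\theta^h\rightharpoonup G\theta\quad\text{in }[L^2(Q)]^d .
\end{equation}
For $\alpha=\nonloc$, this is immediate. For $\alpha=\loc$, the bound in $V$ gives $\check\theta^h(t)\rightharpoonup\theta(t)$ in $V$, which already suffices for $G=\nabla$. For a general $G$, Lemma~\ref{lem:unif} in the Appendix and \eqref{thetaconv} show that also $\check\theta^h(t)\to\theta(t)$ in $L^\infty$. By the Hahn--Banach theorem, each bounded functional on $X_\loc$ is the sum of one on $V$ and one on $L^\infty$. Hence $G\check\theta^h(t)\rightharpoonup G\theta(t)$ in $[L^2]^d$ for every $t$, and dominated convergence in $t$ proves \eqref{Gconv}.

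The functions $\rho^h$ and $F_N^h$ converge in $L^2(Q)$ to $r(\phi_T,\phi_\sigma)$ and $q(\phi_T,\phi_N,\phi_\sigma)$, because $r$ and $q$ are Lipschitz. This gives \eqref{sys:mu} and \eqref{sys:N}, and in particular $\partial_t\phi_N\in L^2(Q)$.

For the other equations, write $\nabla A(\phi_M^h)=D_M(\phi_M^h)\nabla\phi_M^h$ and recombine $\eps_T^2w^h+\rho^h=\mu^h$ in \eqref{sch:T}. Every flux and source term is then a sum of products $b^hz^h$, where $b^h$ is uniformly bounded, $b^h\to b$ a.e., and $z^h\rightharpoonup z$ in $L^2(Q)$. Such a product converges weakly to $bz$, since $b^h\varphi\to b\varphi$ in $L^2(Q)$ for each $\varphi\in L^2(Q)$. Thus \eqref{sys:T}, \eqref{sys:s}, and \eqref{sys:M} hold in $L^2(0,T;V')$.

Finally, $\partial_t\theta=-f_5(\phi_M)\theta$, so $|\partial_t\theta|\le f_\infty|\theta_0|$. If $\alpha=\loc$, then also
\[
|\nabla\partial_t\theta|\le f_\infty|\nabla\theta|+C|\theta_0|_{L^\infty}|\nabla\phi_M|\in L^2(Q),
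\]
and $f_5(\phi_M)$ is Bochner measurable with values in $L^\infty$, being a limit of step functions by Lemma~\ref{lem:unif}. Hence $\theta$ has the regularity required in Definition~\ref{def}, and Theorem~\ref{thm} is proved.\qed

\section{Concluding Comments}\label{sec:end}
The proof is constructive up to the choice of a subsequence, and it places no restriction on the step size. It depends on the global Lipschitz continuity of $\Psi'$ and on the lower bound for the mobility, both of which are hypotheses in \cite{FLNOW}. An untruncated quartic potential or a degenerate mobility would need further arguments.

The Appendix treats a point that is left open in \cite{FLNOW}. There, a weakly convergent subsequence is extracted from a bounded sequence in $L^2(0,T;X_\loc)$, although this space is not reflexive. This does no harm for $G=\nabla$, but an arbitrary operator in (A6) requires an additional argument.

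\section*{Appendix: Uniform convergence in the local model}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
We combine the usual time-weighted smoothing estimate, cf.~\cite{Br}, with Stampacchia's truncation method \cite{St} in the form found in \cite[Chapter 2]{LU}. Constants may now depend on the initial data.

\begin{lemma}\label{lem:unif}
Let $\alpha=\loc$. Along the subsequence of Section~\ref{sec:limit},
\[
\int_0^T|f_5(\phi_M^h)-f_5(\phi_M)|_{L^\infty}\dd t\to0 .
\]
\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{agmon}
|z|_{L^\infty}\le C|Bz|_{L^2}^{6/7}|z|_{L^1}^{1/7}\qquad\text{if }z\in V\text{ and }Bz\in L^2 .
\end{equation}
Let $b=|Bz|_{L^2}>0$. For $s\ge0$, set $z_s=(z-s)^+$ and $e(s)=|z_s|_{L^1}$, and let $m(s)$ be the measure of $\{z>s\}$. The embedding $V\subset L^6$ and H\"older's inequality give
\[
c|z_s|_{L^6}^2\le|z_s|_V^2\le(Bz,z_s)\le b\,|z_s|_{L^6}\,m^{1/3},\qquad\text{so}\qquad e\le|z_s|_{L^6}\,m^{5/6}\le Cb\,m^{7/6}.
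\]
The function $e$ is Lipschitz with $e'=-m$ a.e. Hence $(e^{1/7})'\le-c\,b^{-6/7}$ as long as $e>0$, and $e$ vanishes for $s\ge Cb^{6/7}e(0)^{1/7}$. The same argument for $-z$ proves \eqref{agmon}.

Next, let $u=A(\phi_M^h)$ and $p=\partial_h\phi_M^h$. By \eqref{sch:M}, we have $p-\Delta u=P$, where $P=F_M^h-\lambda_M^{\rm pro}\phi_M^h$ is bounded in $L^2(Q)$. For $t>h$, we test with $\partial_hu\in V$. Since $p\,\partial_hu\ge D_0p^2$ and $|\partial_hu|\le D_\infty|p|$, this yields
\[
D_0|p|_{L^2}^2+\partial_h|\nabla u|_{L^2}^2\le C|P|_{L^2}^2 .
\]
Multiply the inequality at $t_k$ by $ht_{k-1}$ and sum over $k\ge2$. Summation by parts gives
\[
D_0\int_h^T(t-h)|p|_{L^2}^2\dd t\le\|\nabla u\|_{L^2L^2}^2+CT\|P\|_{L^2L^2}^2\le C .
\]

Fix $\tau\in(0,T)$. For $h\le\tau/2$, the functions $Bu=u+P-p$ are therefore bounded in $L^2(\tau,T;L^2)$, and their weak limit $BA(\phi_M)$ lies in the same space. We apply \eqref{agmon} to $z^h=A(\phi_M^h)-A(\phi_M)$, which tends to zero in $L^2(Q)$. H\"older's inequality in time gives $\int_\tau^T|z^h|_{L^\infty}\dd t\to0$. Since
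\[
|f_5(\phi_M^h)-f_5(\phi_M)|\le\min\big(f_\infty,\,C|z^h|\big),
\]
the upper limit of the integral in the lemma is at most $\tau f_\infty$. Letting $\tau\to0$ completes the proof.
\end{proof}

\end{document}
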